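\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arccosh}{\operatorname{arccosh}}

\begin{document}

\title{The Sparse Poisson Means Model with Unknown Null Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection of a sparse Poisson mixture when the null means are not known. Each of $n$ count vectors has its own nuisance parameter, known only to lie in a compact set $M$. For counts of order $c\log n$ we find the detection boundary for every $M$. It is given by an obstacle problem for plurisubharmonic functions. Ignorance of the nuisance parameters leaves the boundary unchanged for all $c$ if and only if the non-null mean lies outside the pluripolar hull of $M$. In particular, it costs nothing against departures from polynomial constraints, even when conditioning is of no help, and this remains true for all subpolynomial counts and arbitrary distributions of effects. For counts smaller than logarithmic, the boundary is given by the pluricomplex Green function of $M$. A single minimum Hellinger distance test attains all of these boundaries, including some that no monotone combination of one-sided P-values can approach.

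\medskip
\noindent{\em Keywords:} Sparse Poisson means model, detection boundary, composite null hypothesis, incidental parameters, higher criticism, minimum Hellinger distance, pluripotential theory.
\end{abstract}

\section{Introduction}

Fix $k\ge1$ and a known exposure $t=t_n\ge1$. For $\nu\in[0,\infty)^k$, let $P_\nu$ be the law of $k$ independent Poisson counts with means $t\nu_1,\dots,t\nu_k$. We observe independent vectors
\begin{equation}\label{model}
X_i\sim(1-\eps)P_{\lambda_i}+\eps P_{\mu_i},\qquad \lambda_i\in M,\qquad i=1,\dots,n.
\end{equation}
The compact set $M\subset[0,\infty)^k$ is known, and the null means $\lambda_1,\dots,\lambda_n$ are not. The problem is to test
\begin{equation}\label{problem}
H_0:\eps=0\quad\text{versus}\quad H_1:\eps>0.
\end{equation}
Under $H_0$ every unit obeys the model $M$, each with its own parameter. Under $H_1$ a small fraction of the units violate it.

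In a sequencing experiment, for instance, $X_i$ lists the counts of gene $i$ in $k$ libraries \citep{marioni}. The null hypothesis says that the means are proportional to the library sizes, with a baseline that is unknown and varies from gene to gene. In a stratified study, $X_i$ is a small contingency table and $M$ expresses the absence of an interaction. In a counting experiment with imperfect calibration, $k=1$ and $M$ is a tolerance interval.

\citet{acw} introduced the sparse Poisson means model with $k=1$ and known null means. They showed that the detection boundary of the normal model \citep{ingster,dj} applies to means much larger than $\log n$, and they found a different boundary for much smaller means. Most later work keeps the null distribution known, for general sparse mixtures \citep{caiwu,kotekal} as well as for counts \citep{kcg}. The closest work with unknown means concerns two samples \citep{dk,chan}. There, conditioning on the total count removes the nuisance parameter and leaves exact binomial P-values, to which the higher criticism can be applied. That device relies on a log-linear structure. Without it, valid P-values are typically conservative, and the resulting deficit of small P-values can hide a sparse signal. Tolerant testing \citep{cjkl,kania} does address composite nulls, but it treats balls in a norm and aims at separation rates. To our knowledge, no sharp detection boundary was available for a general null set.

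We find these boundaries, and we determine when not knowing the null means has a cost. Take $\mu_i=\mu$ for the moment.
\begin{itemize}
\item When $t=c\log n$, the boundary for an arbitrary $M$ is $\eps=n^{-\beta^*}$, where $\beta^*$ solves an obstacle problem in $\bbC^k$ (Theorem~\ref{thm:log}).
\item This equals the boundary for a known nuisance distribution, for every $c$, exactly when $\mu$ is outside the pluripolar hull of $M$ (Theorem~\ref{thm:iff}). In that case one test matches the informed likelihood ratio test at each nuisance distribution, not merely the worst. For polynomial constraints this holds for all $t=n^{o(1)}$ and for unequal effects (Theorem~\ref{thm:free}).
\item When $t\ll\log n$, the boundary is
\[
\log(1/\eps)\sim V_M(\mu)\,\frac{\log n}{\log(t^{-1}\log n)}
\]
whenever the pluricomplex Green function $V_M$ is finite (Theorem~\ref{thm:small}). Thus any fixed tolerance on the null mean rules out polynomial sparsity. A relative tolerance of $(t/\log n)^\gamma$ gives the boundary $\eps=n^{-\gamma/(1+2\gamma)}$.
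\end{itemize}

Several of our tools have precedents. Treating incidental parameters through their distribution goes back to \citet{kw}, and minimum Hellinger distance methods to \citet{beran}. The statistics used for Theorem~\ref{thm:free} are a discrete form of the D-method of \citet{wijsman} for building similar tests. \citet{linnik} studied such tests by means of several complex variables. The duality between polynomial approximation and least favorable priors is that of \citet{lns} and \citet{wy}, and \citet{pw} combined it with complex analysis in one variable. We pass from plurisubharmonic to holomorphic functions as in \citet{demailly}.

Section~\ref{sec:bounds} gives the information bounds, and Section~\ref{sec:tests} shows that one test attains them. Section~\ref{sec:examples} contains examples, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:disc} a discussion.

\section{Information Bounds}\label{sec:bounds}

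Write $L=\log n$. Throughout, every coordinate of $t\mu_i$, and of $t\nu$ for $\nu\in M$, is at most $R$, where
\begin{equation}\label{R}
1\le t\le R=n^{o(1)}.
\end{equation}
The risk of a test is the sum of its type I and type II error probabilities, each maximized over $\lambda_1,\dots,\lambda_n\in M$. A test is asymptotically powerful if its risk tends to $0$, and asymptotically powerless if the limit inferior of its risk is at least $1$. Unless stated otherwise, $M\subset(0,\infty)^k$ is fixed, all the $\mu_i$ equal a fixed $\mu\in(0,\infty)^k\setminus M$, and $R=O(t)$.

For a signed measure $\sigma$, let $P_\sigma=\int P_\nu\,\sigma(d\nu)$. The $\lambda_i$ and $\mu_i$ may be deterministic, or random and independent across $i$. If $G$ and $H$ are their laws averaged over $i$, the average law of the observations is
\begin{equation}\label{Q}
Q=(1-\eps)P_G+\eps P_H .
\end{equation}

\subsection{Known nuisance distribution}

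To measure the cost of ignorance, we compare with a statistician who is told $G$, $H$ and $\eps$. This statistician faces the {\em benchmark problem}
\begin{equation}\label{bench}
P_G^{\otimes n}\quad\text{versus}\quad Q^{\otimes n},
\end{equation}
and can use the likelihood ratio test (LRT). Let
\[
D(\xi,\nu)=\sum_{j}\big[\xi_j\log(\xi_j/\nu_j)-\xi_j+\nu_j\big],\qquad D(\xi,M)=\min_{\nu\in M}D(\xi,\nu),
\]
and define
\begin{equation}\label{beta0}
\beta^\circ(c)=\max_{\xi\in[0,\infty)^k}\Big[\min\Big\{1,\ \frac{1+cD(\xi,M)}2\Big\}-cD(\xi,\mu)\Big].
\end{equation}
Taking $\xi=\mu$ shows that $\beta^\circ(c)>1/2$. The following is a large deviations calculation of the kind found in \citet{caiwu}, \citet{kotekal} and \citet{chan}.

\begin{prp}\label{prp:bench}
Let $t=cL$ and $\eps=n^{-\beta}$. If $\beta>\beta^\circ(c)$, there is a sequence $G=G_n$ of distributions on $M$ for which all tests of \eqref{bench}, and hence of \eqref{problem}, are asymptotically powerless. If $\beta<\beta^\circ(c)$, the LRT for \eqref{bench} is asymptotically powerful for every sequence $G_n$.
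\end{prp}

\subsection{Logarithmic counts}

A function $u:\bbC^k\to[-\infty,\infty)$ is {\em plurisubharmonic} (psh) if it is upper semicontinuous, is not identically $-\infty$, and is subharmonic or identically $-\infty$ on each complex line. The basic example is $\log|F|$ with $F$ entire. See \citet{klimek} for background.

For $\nu\in(0,\infty)^k$, let $\|z\|_\nu^2=\sum_j|z_j|^2/\nu_j$. Call a psh function $u$ {\em $\beta$-admissible} if
\begin{align}
u(\nu)&\le0 &&\text{for all }\nu\in M,\label{adm1}\\
2u(z)&\le1+c\|z-\nu\|_\nu^2 &&\text{for all }z\in\bbC^k,\ \nu\in M,\label{adm2}\\
2u(z)&\le1+\beta+c\|z-\mu\|_\mu^2 &&\text{for all }z\in\bbC^k.\label{adm3}
\end{align}
One should think of $n^{u(z)}$ as the size of the mean of a statistic, continued analytically to complex parameters $z$. Then \eqref{adm1} limits its bias over the null, while \eqref{adm2} and \eqref{adm3} limit its variance at the null and non-null units.

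Let $U(\beta)$ be the supremum of $u(\mu)$ over all $\beta$-admissible $u$. Subtracting a constant from $u$ shows that $U(\beta)\le U(\beta+\delta)\le U(\beta)+\delta/2$ for $\delta>0$. Hence $U(\beta)-\beta$ is continuous and strictly decreasing. Since $U(0)\ge0$ and $U(1)\le1$, there is a unique $\beta^*=\beta^*(c)\in[0,1]$ with
\begin{equation}\label{betastar}
U(\beta^*)=\beta^*.
\end{equation}

\begin{prp}\label{prp:log}
Let $t=cL$ and $\eps=n^{-\beta}$. If $\beta>\beta^*(c)$, all tests of \eqref{problem} are asymptotically powerless.
\end{prp}

\subsection{Small counts}

Now let $1\le t\ll L$, and set
\[
\zeta=L/t,\qquad N=L/\log\zeta,
\]
so that $t\ll N\ll L$. The pluricomplex Green function of $M$, also called the Siciak extremal function, is given at real points by
\begin{equation}\label{V}
V_M(\mu)=\sup\Big\{\frac1d\log|p(\mu)|:\ d\ge1,\ p\text{ a real polynomial},\ \deg p\le d,\ \sup_M|p|\le1\Big\}.
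\end{equation}
It takes values in $[0,\infty]$. For an interval, Chebyshev's extremal property gives
\[
V_{[a,b]}(\mu)=\arccosh\big(|2\mu-a-b|/(b-a)\big).
\]
Besides a fixed $M$, we consider a null mean known up to a vanishing tolerance:
\begin{equation}\label{tol}
k=1,\qquad M=[1-w,1+w],\qquad w=\zeta^{-\gamma},\qquad\text{with $\gamma>0$ and $\mu\ne1$ fixed.}
\end{equation}

\begin{prp}\label{prp:small}
Let $1\le t\ll L$. All tests of \eqref{problem} are asymptotically powerless in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is fixed and $\eps=e^{-sN}$ with $s>V_M(\mu)$.
\item[(b)] \eqref{tol} holds and $\eps=n^{-\beta}$ with $\beta>\gamma/(1+2\gamma)$.
\end{itemize}
\end{prp}

\section{Tests}\label{sec:tests}

\subsection{The minimum Hellinger distance test}

Let $h^2(P,Q)=\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$, and define
\[
\Delta(Q)=\inf_{G'}h^2(Q,P_{G'}),
\]
where $G'$ ranges over all distributions on $M$. With $\hat P$ the empirical distribution of $X_1,\dots,X_n$, our statistic is
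\begin{equation}\label{T}
T=n\,\Delta(\hat P).
\end{equation}
Up to a constant, this is the Freeman--Tukey statistic for the histogram of the count vectors, minimized over the nuisance distribution. The minimization is a convex problem. Set
\begin{equation}\label{box}
J=\lceil8R+3L\rceil,\qquad B=\{0,\dots,J\}^k,\qquad K=|B|=n^{o(1)}.
\end{equation}
The {\em Hellinger test} rejects when $T>\tau_n$, where $\tau_n=n^{o(1)}$ and $\tau_n/K\to\infty$. When $R=O(t)$, one may take $\tau_n=(t+L)^{k+1}$. The test uses neither $\eps$ nor the $\mu_i$.

\begin{prp}\label{prp:test}
For every $n$ and all null means in $M$, the type I error of the Hellinger test is at most $2K/\tau_n$. Its type II error is at most $2K/\tau_n$ whenever $n\Delta(Q)\ge4\tau_n$.
\end{prp}

It remains to evaluate $\Delta(Q)$. The next two theorems show that the information bounds of Section~\ref{sec:bounds} are sharp.

\begin{thm}\label{thm:log}
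Let $t=cL$ and $\eps=n^{-\beta}$. If $\beta<\beta^*(c)$, the Hellinger test is asymptotically powerful. Thus $\beta^*(c)$ is the detection boundary for every compact $M\subset(0,\infty)^k$.
\end{thm}

\begin{thm}\label{thm:small}
Let $1\le t\ll L$. The Hellinger test is asymptotically powerful in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is fixed and $\eps=e^{-sN}$ with $0<s<V_M(\mu)$.
\item[(b)] \eqref{tol} holds and $\eps=n^{-\beta}$ with $0<\beta<\gamma/(1+2\gamma)$.
\end{itemize}
\end{thm}

\subsection{When the null means need not be known}

The {\em pluripolar hull} of $M$ is
\[
M^*=\{z\in\bbC^k:\ v(z)=-\infty\text{ for every psh $v$ on $\bbC^k$ with $v=-\infty$ on $M$}\}.
\]
If such a $v$ exists, $M$ is called {\em pluripolar}. Otherwise $M^*=\bbC^k$. For a polynomial $q$, let $\|q\|_1$ be the sum of the absolute values of its coefficients.

\begin{thm}\label{thm:free}
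Assume one of the following.
\begin{itemize}
\item[(a)] The quantities $t$, $M\subset[0,\infty)^k$ and $H$ depend arbitrarily on $n$, subject to \eqref{R}. There are real polynomials $q=q_n$ of bounded degree with $\|q\|_1\le1$, such that $q=0$ on $M$ and $q\ge\eta\ge n^{-o(1)}$ on the support of $H$.
\item[(b)] $t=cL$, $M$ and $\mu$ are fixed, and $\mu\notin M^*$.
\end{itemize}
Let $G=G_n$ be any sequence of nuisance distributions. Suppose that at $\eps=n^{-\beta_0}$ the risk of the LRT for \eqref{bench} stays bounded away from $1$. Then, for every $\beta\in(0,\beta_0)$, the type II error of the Hellinger test at $G$, $H$ and $\eps=n^{-\beta}$ tends to $0$.

In case (a), with no lower bound on $\eta>0$, the Hellinger test is also asymptotically powerful whenever $\eps\eta\ge n^{-1/2+\delta}$ for some fixed $\delta>0$.
\end{thm}

The Hellinger test controls its level over all of $M^n$, whereas the LRT is valid only for the given $G$. Even so, the two have the same detection boundary. The condition on the hull cannot be weakened.

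\begin{thm}\label{thm:iff}
For every compact $M\subset(0,\infty)^k$ and every $\mu\in(0,\infty)^k\setminus M$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu\notin M^*$.
\item[(ii)] $\beta^*(c)=\beta^\circ(c)$ for all $c>0$.
\item[(iii)] $\beta^*(c)\ge1/2$ for all $c>0$.
\end{itemize}
\end{thm}

\subsection{Multiple testing}

Call a test {\em monotone} if its probability of rejection is nondecreasing in each $X_i$. The methods of Fisher and Bonferroni, and Tukey's higher criticism, are monotone when applied to upper-tail P-values, whatever reference mean is used to compute them.

\begin{prp}\label{prp:monotone}
Let $1\le t\ll L$, and assume \eqref{tol} with $\mu>1$. If $\eps=n^{-\beta}$ for any $\beta>0$, every monotone test is asymptotically powerless.
\end{prp}

All the non-null means lie above $M$ here, so a monotone test is the natural choice. Yet Theorem~\ref{thm:small}(b) shows that detection is possible up to $\beta=\gamma/(1+2\gamma)$.

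\section{Examples}\label{sec:examples}

\paragraph{Known means.}
Take $k=1$, $M=\{1\}$ and $q(z)=(z-1)^2/4$. This is the model of \citet{acw} with all null means equal to $t$. For $t=n^{o(1)}$, Theorem~\ref{thm:free}(a) shows that the Hellinger test attains both of their sparse boundaries. Their dense effects $\pm n^s\sqrt t$, with $s<0$, give $\eta=n^{2s-o(1)}$. The last part of the theorem then yields their dense boundary $s=\beta/2-1/4$.

\paragraph{Polynomial constraints.}
Suppose $M$ satisfies real polynomial equations $p_1=\dots=p_m=0$. Then Theorem~\ref{thm:free}(a) applies with $q$ proportional to $\sum_lp_l^2$. Also, $M^*$ is contained in the common zero set, because $\log\sum_l|p_l|^2$ is psh. So \eqref{beta0} is the minimax boundary for every $\mu$ that violates one of the equations.

This covers homogeneity across $k$ libraries, independence in $2\times2$ tables, and Hardy--Weinberg equilibrium. It also covers additivity, $\nu_{11}+\nu_{00}=\nu_{10}+\nu_{01}$, and the latent class hypothesis that a $3\times3$ table of means has rank two. In these last two models the count vector is itself minimal sufficient, so conditioning does not eliminate the nuisance parameter.

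\paragraph{Analytic models.}
Let $M$ be the image of a compact set under a real analytic map with fewer than $k$ parameters, such as a dose--response curve. Then $M$ is pluripolar, and a pluripolar set meets $\bbR^k$ in a Lebesgue null set \citep{klimek}. Hence $\beta^*=\beta^\circ$ for almost every $\mu$.

\paragraph{Tolerances and inequalities.}
If $M$ has positive Lebesgue measure, it is not pluripolar and $V_M$ is finite everywhere \citep{klimek}. For every $\mu$ there is then a loss at some $c$. For $t\ll L$, no fraction $n^{-\beta}$ of effects can be detected. For example, let $t=1$, $M=[0.9,1.1]$ and $\mu=2$. The boundary is
\[
\eps=\exp\big\{-(\arccosh10+o(1))\log n/\log\log n\big\},
\]
against $n^{-1/2}$ when the null mean is known to be $1$.

\paragraph{Capacity.}
Lebesgue measure is not the criterion. For $k=1$, we have $M^*=M$ if $M$ has zero logarithmic capacity, and $M^*=\bbC$ otherwise. A countable compact set of possible null means thus costs nothing, while a middle-thirds Cantor set behaves like an interval.

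\section{Proofs}\label{sec:proofs}

Constants $C$ do not depend on $n$ and may change from line to line. For a signed measure, $\|\sigma\|$ is its total variation. We write $\E_\nu$ for expectation under $P_\nu$, and $\|g\|_P$ for the norm of $L^2(P)$. The formula $P_z(x)=\prod_je^{-tz_j}(tz_j)^{x_j}/x_j!$ defines an entire function of $z\in\bbC^k$.

\subsection{Preliminaries}

Recall that all tests of $P^{\otimes n}$ versus $Q^{\otimes n}$ are asymptotically powerless if $nh^2(P,Q)\to0$, and that the LRT is asymptotically powerful if $nh^2(P,Q)\to\infty$. Drawing the $\lambda_i$ iid from $G'$ under $H_0$ and from $G$ under $H_1$, we see that all tests of \eqref{problem} are asymptotically powerless if $nh^2(Q,P_{G'})\to0$ for some $G,G'$.

By Chernoff's bound, $P_\nu(B^c)\le k(eR/J)^J\le kn^{-3}$ for all the parameters under consideration. For each $x\in B$, choose $\nu_x\in M$ maximizing $P_\nu(x)$, and let $\rho=K^{-1}\sum_{x\in B}\delta_{\nu_x}$. Then
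\begin{equation}\label{rho}
P_\rho(x)\ge P_\nu(x)/K\qquad\text{for all }x\in B,\ \nu\in M.
\end{equation}

\begin{lem}\label{lem:cs}
For distributions $P,Q$ with $h=h(P,Q)$, and any function $g$,
\[
|\E_Qg-\E_Pg|\le h\,(\|g\|_P+\|g\|_Q),\qquad\|g\|_P\le\|g\|_Q+h\|g\|_\infty .
\]
\end{lem}

\begin{proof}
Write $Q-P=(\sqrt Q-\sqrt P)(\sqrt Q+\sqrt P)$, and use the inequalities of Cauchy--Schwarz and Minkowski.
\end{proof}

\begin{lem}\label{lem:S}
With $Q$ as in \eqref{Q}, let $S=\sum_x(\eps P_H(x))^2/Q(x)$. Then $S\ge\eps^2$ and $h^2(Q,P_G)\le2S$. Moreover, $S/\eps$ is nondecreasing in $\eps$.
\end{lem}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. For the second,
\[
h^2(Q,P_G)\le\sum_x\frac{\eps^2(P_H-P_G)^2}{Q+P_G}\le\sum_x\frac{\eps^2(P_H^2+P_G^2)}{Q+P_G}\le S+\eps^2.
\]
For the third, $S/\eps=\sum_xP_H^2/[(1/\eps-1)P_G+P_H]$.
\end{proof}

\begin{lem}\label{lem:priors}
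Let $\sigma$ be a signed measure on $M$ with $\sigma(M)=\eps$ and $\|\sigma\|\le1/2$, and let $\pi$ be a distribution on $M$. There are distributions $G,G'$ on $M$ such that $Q=(1-\eps)P_G+\eps P_\mu$ satisfies
\[
Q-P_{G'}=\eps P_\mu-P_\sigma,\qquad Q\ge\tfrac12(P_\pi+\eps P_\mu).
\]
\end{lem}

\begin{proof}
Let $a=1-\sigma_+(M)\ge1/2$. Take $G'=\sigma_++a\pi$ and $(1-\eps)G=\sigma_-+a\pi$.
\end{proof}

The next lemma is the Poisson version of the transform of \citet{bargmann}. It expresses second moments through complex means.

\begin{lem}\label{lem:fock}
Let $\nu\in(0,\infty)^k$. The map $g\mapsto F$, where $F(z)=\sum_xg(x)P_z(x)$, sends the complex space $L^2(P_\nu)$ onto the space of entire functions for which the integral below is finite. It satisfies
\begin{equation}\label{fock}
\E_\nu|g|^2=\Big(\prod_j\frac t{\pi\nu_j}\Big)\int_{\bbC^k}|F(z)|^2e^{-t\|z-\nu\|_\nu^2}\,dz,
\end{equation}
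\begin{equation}\label{point}
|F(z)|^2\le e^{t\|z-\nu\|_\nu^2}\,\E_\nu|g|^2 .
\end{equation}
The function $g$ is determined by $F$ and does not depend on $\nu$.
\end{lem}

\begin{proof}
Summing the exponential series gives
\begin{equation}\label{kernel}
\sum_x\frac{P_z(x)\overline{P_{z'}(x)}}{P_\nu(x)}=\exp\Big(t\sum_j\frac{(z_j-\nu_j)\overline{(z'_j-\nu_j)}}{\nu_j}\Big).
\end{equation}
This yields \eqref{point} by the Cauchy--Schwarz inequality. The values of $g$ are read off the Taylor coefficients of $e^{t\sum z_j}F(z)$ at $0$, so the map is injective and its inverse does not involve $\nu$. Its image, with the norm carried over from $L^2(P_\nu)$, is therefore the Hilbert space with reproducing kernel \eqref{kernel}. That space is the Fock space, whose norm is given by \eqref{fock}.
\end{proof}

We use one deep result, the extension theorem of \citet{ot}, in the form given by \citet{ohsawa} and for extension from a single point.

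\begin{lem}\label{lem:ot}
Let $u$ be psh on $\bbC^k$ with $u(\mu)>-\infty$, and let $m>0$. There is an entire function $F$ with $F(\mu)=e^{mu(\mu)}$ and
\begin{equation}\label{ot}
\int_{\bbC^k}|F(z)|^2e^{-2mu(z)}(1+|z-\mu|^2)^{-k-1}\,dz\le C_k,
\end{equation}
where $C_k$ depends only on $k$.
\end{lem}

By the mean value inequality for $|F|^2$, it follows that for $0<r\le1$,
\begin{equation}\label{submean}
|F(z)|\le C_k'\,r^{-k}(2+|z-\mu|)^{k+1}\exp\Big(m\sup_{|z'-z|\le r}u(z')\Big).
\end{equation}

\subsection{Proof of Proposition~\ref{prp:bench}}

By Stirling's formula, $P_\nu(x)=n^{-cD(x/t,\nu)+o(1)}$, uniformly over $\nu\in M\cup\{\mu\}$ and $|x|=O(L)$.

Let $\beta>\beta^\circ$ and take $G=\rho$. By \eqref{rho},
\[
S\le kn^{-3}+n^{o(1)}\max_{x\in B}\min\Big\{\eps P_\mu(x),\ \frac{(\eps P_\mu(x))^2}{\max_{\nu\in M}P_\nu(x)}\Big\}.
\]
With $\xi=x/t$, the two terms in the minimum have exponents
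\begin{equation}\label{exps}
-\beta-cD(\xi,\mu)\qquad\text{and}\qquad-2\beta-2cD(\xi,\mu)+cD(\xi,M).
\end{equation}
By \eqref{beta0}, one of them is at most $-1-(\beta-\beta^\circ)$. So $nS\to0$, and Lemma~\ref{lem:S} applies.

Now let $\beta<\beta^\circ$. Let $\xi$ be a maximizer in \eqref{beta0}, and let $x=\lfloor t\xi\rfloor$. Both exponents in \eqref{exps} are at least $-1+\beta^\circ-\beta$. Since $\beta^\circ>1/2$, we have $D(\xi,M)>2D(\xi,\mu)$. So eventually $P_G(x)\le P_\mu(x)/2$ for every $G$, and
\[
h^2(Q,P_G)\ge\frac{(\eps P_\mu(x)/2)^2}{4Q(x)}\ge\frac1{32}\min\Big\{\eps P_\mu(x),\frac{(\eps P_\mu(x))^2}{P_G(x)}\Big\}\ge n^{-1+\beta^\circ-\beta-o(1)}. \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prp:log}}

Choose $\delta>0$ with $U(\beta)<\beta-2\delta$, and let $W=P_\rho+\eps P_\mu$.

\paragraph{Duality.}
We claim that for large $n$ there is a signed measure $\sigma_0$ on $M$ such that
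\begin{equation}\label{claim}
\|\sigma_0\|\le\tfrac18,\qquad\sum_{x\in B}\frac{r(x)^2}{W(x)}\le n^{-1-2\delta},\qquad\text{where } r=\eps P_\mu-P_{\sigma_0}.
\end{equation}
Suppose not. In $\bbR^B$, the vector $\eps P_\mu$ then lies outside the sum of the two compact convex symmetric sets $\{P_\sigma:\|\sigma\|\le1/8\}$ and $\{r:\sum_Br^2/W\le n^{-1-2\delta}\}$. A separating hyperplane gives a function $g$, vanishing outside $B$, with
\[
1=\eps\E_\mu g>\tfrac18\sup_{\nu\in M}|\E_\nu g|+n^{-1/2-\delta}\Big(\sum_xg(x)^2W(x)\Big)^{1/2}.
\]
Let $F(z)=\sum_xg(x)P_z(x)$. Then $F(\mu)=n^\beta$ and $\sup_M|F|\le8$. Also $\E_\mu g^2\le n^{1+\beta+2\delta}$, and \eqref{rho} gives $\E_\nu g^2\le Kn^{1+2\delta}$ for all $\nu\in M$. By \eqref{point}, the psh function
\[
u=L^{-1}\log|F|-2\delta
\]
satisfies \eqref{adm1}--\eqref{adm3} for large $n$. But $u(\mu)=\beta-2\delta>U(\beta)$, a contradiction. This proves the claim.

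\paragraph{Priors.}
Let $m=\eps-\sigma_0(M)=\sum_xr(x)$. The Cauchy--Schwarz inequality on $B$ and the tail bound outside $B$ give
\[
|m|\le\sqrt2\,n^{-1/2-\delta}+2kn^{-3}.
\]
The measure $\sigma=\sigma_0+m\rho$ has $\sigma(M)=\eps$, and $\|\sigma\|\le1/2$ eventually. Since $P_\rho\le W$,
\[
\sum_{x\in B}\frac{(\eps P_\mu-P_\sigma)^2}{W}\le2n^{-1-2\delta}+2m^2=o(1/n).
\]
Apply Lemma~\ref{lem:priors} with $\pi=\rho$. Then
\[
h^2(Q,P_{G'})\le\sum_{x\in B}\frac{(Q-P_{G'})^2}{Q}+2kn^{-3}=o(1/n). \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prp:small}}

Let $V=V_M(\mu)$, which is finite in both cases. Let $d=\lceil aN\rceil$, where $a>0$ is chosen below. By \eqref{V} and homogeneity, $|p(\mu)|\le e^{dV}\sup_M|p|$ for all real polynomials of degree at most $d$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma_0$ on $M$ with $\|\sigma_0\|\le e^{dV}$ such that $\omega=\delta_\mu-\sigma_0$ annihilates these polynomials. In particular, $\sigma_0(M)=1$.

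Fix $\nu\in M$, with $\nu=1$ in case (b). By \eqref{kernel},
\[
\sum_x\frac{P_\omega(x)^2}{P_\nu(x)}=\sum_{m>d}\frac{t^m}{m!}I_m,\qquad I_m=\iint\Big(\sum_j\frac{(z_j-\nu_j)(z_j'-\nu_j)}{\nu_j}\Big)^m\omega(dz)\,\omega(dz').
\]
We have $|I_m|\le C^m$ for $m>d$. In case (a), this holds because $\omega$ has bounded support and $\|\omega\|\le2e^{dV}$. In case (b), we have $e^V\le2|\mu-1|/w$, so that
\[
|I_m|^{1/2}=\Big|\int(z-1)^m\omega(dz)\Big|\le|\mu-1|^m+(2|\mu-1|)^dw^{m-d}.
\]
Since $d/t\to\infty$ and $\log(d/t)\sim\log\zeta$, the series is at most $2(Cet/d)^d=n^{-a+o(1)}$.

If $\eps e^{dV}\to0$, Lemma~\ref{lem:priors} applies with $\sigma=\eps\sigma_0$ and $\pi=\delta_\nu$, and it gives
\[
h^2(Q,P_{G'})\le\eps^2n^{-a+o(1)}.
\]
In case (a), choose $a>1$ with $aV<s$. In case (b), $e^{dV}\le n^{a\gamma+o(1)}$, and we choose $a>0$ with $1-2\beta<a<\beta/\gamma$. In both cases $\eps e^{dV}\to0$ and $nh^2(Q,P_{G'})\to0$. \qed

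\subsection{Proof of Proposition~\ref{prp:test}}

By independence, $\hat P(x)$ has mean $Q(x)$ and variance at most $Q(x)/n$. The expectation of $(\sqrt{\hat P(x)}-\sqrt{Q(x)})^2$ is therefore at most $1/n$, and it is also at most $2Q(x)$. Using the first bound on $B$ and the second outside $B$,
\[
\E\,nh^2(\hat P,Q)\le K+2kn^{-2}\le2K.
\]
Under $H_0$ we have $Q=P_G$, so $T\le nh^2(\hat P,Q)$. If $n\Delta(Q)\ge4\tau_n$, the triangle inequality shows that $T\le\tau_n$ implies $nh^2(\hat P,Q)\ge\tau_n$. Both claims follow from Markov's inequality. \qed

\medskip
To prove that the Hellinger test has power, it is thus enough to show that $n\Delta(Q)\ge n^\delta$ eventually, for some fixed $\delta>0$.

\subsection{Proof of Theorem~\ref{thm:log}}

Since $U(\beta)>\beta$, there are a $\beta$-admissible $u$ and numbers $\theta\in(0,1)$ and $\delta>0$ with $\theta u(\mu)=\beta+2\delta$. Let $F$ be given by Lemma~\ref{lem:ot} with $m=\theta L$. Then $\eps F(\mu)=n^{2\delta}$.

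\paragraph{Bias.}
The function $u$ is upper semicontinuous, and $u\le0$ on the compact set $M$. So $u\le\delta$ on a complex neighborhood of $M$ that does not depend on $n$. By \eqref{submean}, $\sup_M|F|\le Cn^\delta$.

\paragraph{Second moments.}
For $\nu\in M$, condition \eqref{adm2} gives $e^{2\theta Lu(z)}\le n^\theta e^{\theta t\|z-\nu\|_\nu^2}$. Together with \eqref{ot}, this yields
\[
\int|F|^2e^{-t\|z-\nu\|_\nu^2}dz\le C_kn^\theta\sup_z\Big[(1+|z-\mu|^2)^{k+1}e^{-(1-\theta)t\|z-\nu\|_\nu^2}\Big]\le Cn^\theta,
\]
uniformly over $\nu\in M$. At $\nu=\mu$, condition \eqref{adm3} gives the bound $Cn^{\theta(1+\beta)}$ in the same way. Let $g$ be the real part of the function that Lemma~\ref{lem:fock} associates with $F$. Then $\E_\nu g=\operatorname{Re}F(\nu)$ on $M\cup\{\mu\}$, and
\[
\sup_{\nu\in M}\E_\nu g^2\le Ct^kn^\theta,\qquad\eps\E_\mu g^2\le Ct^kn^\theta.
\]

\paragraph{Conclusion.}
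For all $G$ and $G'$, we have $\E_Qg-\E_{P_{G'}}g\ge n^{2\delta}-2Cn^\delta\ge1$ eventually. Lemma~\ref{lem:cs} gives $n\Delta(Q)\ge n^{1-\theta-o(1)}$, uniformly in $G$. \qed

\subsection{Proof of Theorem~\ref{thm:small}}

Let $F$ be a real polynomial of degree at most $d\sim aN$, with $\|F\|_1\le C^d$, and let $g$ be the associated statistic. By \eqref{fock}, $\E_\nu g^2=\E|F(\nu+Z)|^2$, where $Z$ has independent centered complex normal coordinates with variances $\nu_j/t$. Now $|F(z)|\le C^d(1+|z|)^d$ and $\E|Z|^{2d}\le(Cd/t)^d$. So, uniformly over $\nu\in M\cup\{\mu\}$,
\begin{equation}\label{polyvar}
\E_\nu g^2\le C^d(1+d/t)^d\le C^d\zeta^d=n^{a+o(1)}.
\end{equation}

In case (a), fix a polynomial $p$ of degree at most $d_0$ with $\sup_M|p|\le1$ and $|p(\mu)|\ge e^{d_0v}$, where $v>s$. Choose $a\in(s/v,1)$, and let $F=p^{\lceil aN/d_0\rceil}$. For all $G,G'$,
\[
|\E_Qg-\E_{P_{G'}}g|\ge e^{(av-s)N}-2\to\infty.
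\]
By Lemma~\ref{lem:cs} and \eqref{polyvar}, $n\Delta(Q)\ge n^{1-a-o(1)}$.

In case (b), choose $a$ with $\beta/\gamma<a<1-2\beta$. Let $F(z)=[(z-1)/(\mu-1)]^d$ with $d=\lceil aN\rceil$. Then $F(\mu)=1$ and $\sup_M|F|=n^{-a\gamma+o(1)}=o(\eps)$. The difference of means is at least $\eps/2$ eventually, so $n\Delta(Q)\ge n^{1-2\beta-a-o(1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

The idea is to start from the frequency of a single count vector $x$, and to multiply its mean function by a polynomial that vanishes, or nearly vanishes, on $M$. This removes the bias at little cost in variance.

\begin{lem}\label{lem:mult}
Let $q$ be a real polynomial of degree at most $d$, with $q\ge\eta>0$ on the support of $H$ and $\sup_M|q|\le\eta/(8nK)$. Let $b=\|q\|_1((J+d)/t)^d$. If $S\ge1/n$ and $n^2\ge2k$, then
\[
\Delta(Q)\ge\frac{\eta^2S}{128\,Kb^2}.
\]
\end{lem}

\begin{proof}
The terms of $S$ outside $B$ sum to at most $kn^{-3}\le S/2$. So there is $x\in B$ with
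\[
\eps P_H(x)\ge\frac{(\eps P_H(x))^2}{Q(x)}\ge\frac S{2K}\ge\frac1{2nK}.
\]
Write $q(z)=\sum_\alpha q_\alpha z^\alpha$. Define
\[
g(x+\alpha)=q_\alpha\,t^{-|\alpha|}\,(x+\alpha)!/x!\quad\text{for }\alpha\in\bbN^k,\qquad g=0\text{ elsewhere.}
\]
Then $\E_\nu g=q(\nu)P_\nu(x)$ and $\|g\|_\infty\le b$. Also $\E_\nu|g|=\sum_\alpha|q_\alpha|\nu^\alpha P_\nu(x)\le bP_\nu(x)$ when $t\nu\in[0,R]^k$. Hence $\|g\|_Q^2\le b^2Q(x)$. For every $G'$,
\[
\E_Qg-\E_{P_{G'}}g\ge\eta\eps P_H(x)-2\sup_M|q|\ge m:=\tfrac12\eta\eps P_H(x).
\]
With $h=h(Q,P_{G'})$, Lemma~\ref{lem:cs} gives $m\le2bh\sqrt{Q(x)}+bh^2$. Thus either $h^2\ge m^2/(16b^2Q(x))$ or $h^2\ge m/(2b)$. Since $\eta\le b$, we have $m\le bQ(x)$, so the first inequality holds in both cases. The choice of $x$ completes the proof.
\end{proof}

\begin{lem}\label{lem:poly}
If $\mu\notin M^*$, then for every $\delta>0$ there are $\kappa>0$ and a real polynomial $p$ with
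\[
p(\mu)=1,\qquad\sup_M|p|\le e^{-\kappa},\qquad\deg p\le\delta\kappa,\qquad\log\|p\|_1\le\delta\kappa.
\]
\end{lem}

\begin{proof}
Take a psh function $v$ with $v=-\infty$ on $M$ and $v(\mu)=0$. Choose $r_0\ge1$ such that the polydisc of radius $r_0$ about $0$ contains $M\cup\{\mu\}$. Let $\Lambda\ge1$, and let $\Gamma\ge0$ be the supremum of $v$ on the polydisc of radius $e^\Lambda r_0+1$. Let $A\ge\Gamma+4$. By upper semicontinuity, $v\le-A$ on a neighborhood of $M$.

Apply Lemma~\ref{lem:ot} to $v$. By \eqref{submean}, for $m$ large we obtain an entire function $f$ with $f(\mu)=1$,
\[
|f|\le e^{-m(A-1)}\ \text{on }M,\qquad|f|\le e^{m(\Gamma+1)}\ \text{on the polydisc of radius }e^\Lambda r_0.
\]
By Cauchy's estimates, the homogeneous part of $f$ of degree $l$ is at most $e^{m(\Gamma+1)-\Lambda l}$ in modulus on the polydisc of radius $r_0$. Let $p_0$ be the Taylor polynomial of $f$ of degree $d=\lceil2mA/\Lambda\rceil$. It differs from $f$ by at most $e^{-mA}$ on that polydisc. Cauchy's estimates also give $\|p_0\|_1\le2^ke^{m(\Gamma+1)}$.

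Let $p$ be obtained from $p_0$ by taking real parts of the coefficients and rescaling so that $p(\mu)=1$. Put $\kappa=mA/2$. For $m$ large,
\[
\sup_M|p|\le4e^{-m(A-1)}\le e^{-\kappa},\qquad\frac d\kappa\le\frac6\Lambda,\qquad\frac{\log\|p\|_1}\kappa\le\frac{2(\Gamma+2)}A.
\]
Choose $\Lambda$ large, then $A$, then $m$.
\end{proof}

We now prove the theorem. The assumption on the LRT and Lemma~\ref{lem:S} give $\liminf nS>0$ at $\eps=n^{-\beta_0}$. Since $S/\eps$ is nondecreasing, at $\eps=n^{-\beta}$ we have
\[
nS\ge n^{\beta_0-\beta}/C.
\]

In case (a), Lemma~\ref{lem:mult} applies with $b\le(J+d)^d=n^{o(1)}$. It gives $n\Delta(Q)\ge n^{\beta_0-\beta-o(1)}$. For the last statement of the theorem, use instead $S\ge\eps^2$. As $\eta\le b=n^{o(1)}$, we have $S\ge1/n$ eventually, and $n\Delta(Q)\ge n^{2\delta-o(1)}$ uniformly in $G$.

In case (b), take $p$ from Lemma~\ref{lem:poly} with $\delta\le1$, and let $q=p^{\lceil2L/\kappa\rceil}$. Then $q(\mu)=1$ and $\sup_M|q|\le n^{-2}$. Both $d=\deg q$ and $\log\|q\|_1$ are at most $2\delta L+O(1)$. For large $n$, the ratio $(J+d)/t$ is bounded by a constant that does not depend on $\delta$. Hence $b\le n^{C\delta}$ eventually, with $C$ independent of $\delta$. Lemma~\ref{lem:mult} with $\eta=1$ gives
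\[
n\Delta(Q)\ge n^{\beta_0-\beta-2C\delta-o(1)},
\]
and it remains to take $\delta$ small. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}

Proposition~\ref{prp:bench} and Theorem~\ref{thm:log} show that $\beta^*\le\beta^\circ$ always holds.

Assume (i), and let $0<\beta<\beta_0<\beta^\circ$. By Proposition~\ref{prp:bench}, the LRT is asymptotically powerful at $\beta_0$ for every sequence $G_n$. By Theorem~\ref{thm:free}(b), the type II error of the Hellinger test at $\beta$ tends to $0$ along every sequence of null means, and hence uniformly. Proposition~\ref{prp:log} then forces $\beta\le\beta^*$. This proves (ii). Since $\beta^\circ>1/2$, (ii) implies (iii).

Assume (iii), so that $U(1/2)\ge1/2$ for every $c$. Fix $\nu\in M$. For each $l\ge1$, choose $c$ so small that $c\|z-\nu\|_\nu^2\le2^{-l}$ on the ball $|z|\le l$. By \eqref{adm1} and \eqref{adm2}, there is a psh function $u_l$ with
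\[
u_l\le0\ \text{on }M,\qquad u_l\le\tfrac12+2^{-l}\ \text{on }\{|z|\le l\},\qquad u_l(\mu)\ge\tfrac12-2^{-l}.
\]
Let $v=\sum_l(u_l-\frac12-2^{-l})$. On any ball, all but finitely many terms are nonpositive, so the partial sums eventually decrease. Moreover $v(\mu)\ge-2$. A decreasing limit of psh functions is psh unless it is identically $-\infty$, so $v$ is psh. On $M$ each term is at most $-1/2$, so $v=-\infty$ there. Therefore $\mu\notin M^*$. \qed

\subsection{Proof of Proposition~\ref{prp:monotone}}

Let $Q=(1-\eps)P_{1-w}+\eps P_\mu$ and $x_n=\lceil2N\rceil$. Let $\tilde Q$ be the same mixture with $P_\mu$ replaced by the law of $\min(X,x_n)$ for $X\sim P_\mu$. Since
\[
P_\mu(X>x_n)\le(et\mu/x_n)^{x_n}=n^{-2+o(1)},
\]
the total variation distance between $Q^{\otimes n}$ and $\tilde Q^{\otimes n}$ tends to $0$.

For $1\le x\le x_n$, we have $\partial_\nu P_\nu(X\ge x)=tP_\nu(x-1)$. As $\nu$ ranges over $[1-w,\mu]$, this derivative varies by a factor of at most $e^{O(t+N)}=n^{o(1)}$. Also $w=n^{-o(1)}$. Therefore, for large $n$,
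\[
\eps\big[P_\mu(X\ge x)-P_{1-w}(X\ge x)\big]\le P_{1+w}(X\ge x)-P_{1-w}(X\ge x),
\]
which says that $\tilde Q(X\ge x)\le P_{1+w}(X\ge x)$. This inequality is immediate for $x>x_n$. So $\tilde Q$ is stochastically smaller than the null distribution $P_{1+w}$. The power of a monotone test at $Q^{\otimes n}$ thus exceeds its type I error at $P_{1+w}^{\otimes n}$ by at most $o(1)$. \qed

\section{Discussion}\label{sec:disc}

The assumption of known null means in the sparse Poisson means model can be dropped at no first-order cost for departures from equality constraints. What matters is the size of the null set as a subset of $\bbC^k$, and exact P-values are not needed. Tolerances and inequality constraints behave very differently. With small counts they rule out polynomial sparsity unless the tolerance shrinks, and the optimal statistics can then be far from monotone.

Some questions remain. Apart from polynomial constraints, we treated a single non-null mean and exposures of at most logarithmic order. We have no closed form for $\beta^*$ in general when $\mu\in M^*$. The threshold in Proposition~\ref{prp:test} is conservative, so a practical version of the test would need a finer calibration. Finally, $k$ is fixed throughout. Models whose nuisance parameters are shared among many units, such as large multiway tables, would require other methods.

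\end{document}
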